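\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mp}{\operatorname{Mp}}
\newcommand{\SSW}{\operatorname{SSW}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\smallmat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\def\A{\mathbb A}\def\C{\mathbb C}\def\D{\mathbb D}\def\Q{\mathbb Q}
\def\R{\mathbb R}\def\T{\mathbb T}\def\W{\mathbb W}\def\Z{\mathbb Z}
\def\cO{\mathcal O}\def\cU{\mathcal U}\def\cF{\mathcal F}\def\cH{\mathcal H}
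\def\cC{\mathcal C}\def\cE{\mathcal E}\def\cS{\mathcal S}\def\cW{\mathcal W}
\def\fp{\mathfrak p}\def\fl{\mathfrak l}\def\fr{\mathfrak r}
\def\bc{\mathbf c}\def\bh{\mathbf h}\def\bs{\mathbf s}
\def\bn{\mathbf n}\def\bm{\mathbf m}

\begin{document}

\title[Shimura-Shintani-Waldspurger over number fields]{The $p$-adic Shimura-Shintani-Waldspurger correspondence over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the $p$-adic Shintani lifting for quaternion algebras over any number field, in any level and slope, and determine the classical points at which it vanishes. Over totally real fields, the lifts of finite slope families are overconvergent. For compact Shimura curves over $\Q$, all lifts are overconvergent.
\end{abstract}

\maketitle

\section{Introduction}

Theta correspondences are given by explicit formulas, which makes them a natural place to look for maps between $p$-adic families of automorphic forms. We construct such a map for the Shimura-Shintani-Waldspurger correspondence over an arbitrary number field.

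The prototype is due to Stevens \cite{St}, who interpolated the lifting of Shintani \cite{Shin} along Hida families for $\GL_2/\Q$. Longo and Nicole \cite{LN} did the same for Shimura's lifting \cite{Sh} from an indefinite quaternion algebra over $\Q$. To an ordinary family of square-free tame level they attach a formal $q$-expansion which, near a given arithmetic point, interpolates the classical lifts up to periods; the period at the given point is non-zero. They leave open the case of Waldspurger's correspondence \cite{Wa3} over other fields. For $\GL_2/\Q$, Park \cite{Pa} and Makiyama \cite{Ma} treated finite slope families over small affinoids, and Casazza and de Vera-Piquero \cite{CV} studied twisted lifts. In these works the lift is a formal series with modular specializations at classical weights. In the opposite direction, Hida \cite{Hi2} and Ramsey \cite{Ra1,Ra2} interpolated the Shimura lifting over $\Q$, and Ramsey developed a geometric theory of overconvergent forms of half-integral weight. Park asks for a local or global version of his lifting in that theory.

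In this paper $F$ is any number field, $p$ is any prime, and $B$ is any quaternion algebra over $F$ which is split at the primes above $p$. The tame level is arbitrary. Our main result, Theorem \ref{main}, gives a Hecke equivariant lifting on overconvergent cohomology, with no condition on the slope, which interpolates the Fourier coefficients of Waldspurger's theta lift at all classical weights. It also says exactly when a classical cuspidal specialization of finite slope has non-zero lift. If $F$ is totally real, the lift of a finite slope family is an overconvergent family of Hilbert modular forms of half-integral weight. For the algebras considered in \cite{LN}, the lift of every class is overconvergent, whatever its weight and even if its slope is infinite.

To illustrate the result, let $F$ be totally real. Call a classical cuspidal point $x$ of the eigenvariety of $B^\times/F^\times$ \emph{simple} if it is non-critical and its generalized eigenspace in classical cohomology is a line (\S\ref{CT}). Every ordinary cuspidal point is simple for a suitable choice of tame Hecke operators. Let $\bc_x$ span this line and let $\pi_x$ be the automorphic representation it generates. A Schwartz function $\varphi$ away from $p$ determines a theta lift $h_x$ of $\bc_x$, of half-integral weight. We complete the diagram
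\[\xymatrix{\Phi\ar@{|->}[r]\ar@{|..>}[d]_{p\text{-adic SSW}}&\Omega_x\cdot\bc_x\ar@{|->}[d]^{\text{SSW}}\\
\Theta\ar@{|..>}[r]&\Omega_x\cdot h_x}\]
over a whole irreducible component, the horizontal arrows being specialization at $x$.

\begin{thm}\label{thm-intro}
Let $F$ be totally real, and let $\cC$ be the normalization of the irreducible component of the eigenvariety through a simple point. There are periods $\Omega_x$ and, for each $\varphi$, an expansion $\Theta=\sum_{\xi\gg0}\theta_\xi q^\xi$ whose coefficients are analytic functions on all of $\cC$, with the following properties.
\begin{enumerate}
\item $\Theta$ is a family of overconvergent cusp forms of half-integral weight.
\item For every simple point $x$ of $\cC$ we have $\Theta(x)=\Omega_x\cdot h_x$ and $\Omega_x\neq0$.
\item For such $x$, we have $\Theta(x)\ne0$ for some $\varphi$ if and only if $L(\frac12,\pi_x)\neq0$ and no component of $\pi_x$ above $p$ is the untwisted Steinberg representation.
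\end{enumerate}
\end{thm}

The coefficients $\theta_\xi$ are defined by Stevens's method of integrating $p$-adic powers of binary quadratic forms. The cohomological description of toric periods over general number fields has been studied by Molina \cite{Mo}. The vanishing at Steinberg points is the exceptional zero phenomenon behind the work of Darmon and Tornar\'ia \cite{DT}. Our two proofs of overconvergence are in \S\ref{sec-oc}. The first propagates overconvergence along the eigenvariety by means of a compact operator. The second estimates a Newton interpolation series.

\section{Toric integrals and Fourier coefficients of metaplectic forms}\label{sec2}

Let $F$ have degree $d$, ring of integers $\cO$ and $r_2$ complex places. Write $\A$, $\A_f$, $\A^p$ for its adeles, finite adeles, and finite adeles away from $p$. Put $\cO_p=\cO\otimes\Z_p$ and $F_p=F\otimes\Q_p$, and let $\fr$ be the radical of $\cO_p$. Fix identifications $\bar\Q_p=\C$ and $B\otimes\Q_p=M_2(F_p)$. The letter $\sigma$ runs through the embeddings of $F$ in $\C$. For $n=(n_\sigma)\in\Z_{\ge0}^d$ put $a^n=\prod\sigma(a)^{n_\sigma}$. We write $\xi\gg0$ if $\xi\in F^\times$ is positive at all real places, and then $\xi^{1/2}\in F_\infty^\times$ is its principal square root. Finally $\bn(b)=\smallmat1b01$ and $\bm(a)=\smallmat a00{1/a}$.

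\subsection{The Shimura-Shintani-Waldspurger lifting}\label{sec-SSW}
The group $G=B^\times/F^\times$ acts by $g\cdot\alpha=g\alpha g^{-1}$ on the space $V$ of elements of $B$ of trace zero. Choose $\delta\in F^\times$ with $\delta\cO_p=\fr^{-1}$, positive at the real places where $B$ splits and negative at the other real places. Put
\[Q(\alpha)=\delta\alpha^2\in F.\]
At a real place, $Q$ has signature $(2,1)$ or $(3,0)$. For $\alpha=\smallmat{-b}a{-c}b\in V\otimes\Q_p$ put $P_\alpha(z)=a+2bz+cz^2$. Then $\alpha^2=b^2-ac$ and, for $g=\smallmat{g_1}{g_2}{g_3}{g_4}$,
\begin{equation}\label{action}
P_{g\cdot\alpha}(z)=\frac{(g_1+g_3z)^2}{\det g}\,P_\alpha\Big(\frac{g_2+g_4z}{g_1+g_3z}\Big).
\end{equation}

Let $\psi$ be the standard character of $F\backslash\A$, equal to $e^{2\pi iu}$ at real places, and let $\omega$ be the Weil representation of $\Mp_2(\A)$ attached to $(V,Q,\psi)$. Thus $\omega(\bn(b))$ is multiplication by $\psi(bQ)$, and $\omega(\bm(a))\varphi(\alpha)=|a|^{3/2}\varphi(a\alpha)$ for $a$ in the identity component of $F_\infty^\times$. Cuspidal representations of $G(\A)$ are understood to be infinite-dimensional. The lift of a cusp form $f$ with respect to a Schwartz function $\varphi$ is
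\[\SSW(f,\varphi)(\tilde g)=\int_{G(F)\backslash G(\A)}f(g)\sum_{\alpha\in V}\big(\omega(\tilde g)\varphi\big)(g^{-1}\cdot\alpha)\,dg.\]
Its constant term vanishes, since $f$ is cuspidal and orthogonal to the constants. The vectors $\alpha$ with $Q(\alpha)=\xi\ne0$ form at most one $G(F)$-orbit, with stabilizer $T_\alpha=F[\alpha]^\times/F^\times$. So the $\xi$-th Fourier coefficient is
\begin{equation}\label{unfold}
\int_{T_\alpha(\A)\backslash G(\A)}\big(\omega(\tilde g)\varphi\big)(g^{-1}\cdot\alpha)\Per_\alpha(gf)\,dg,\qquad \Per_\alpha(f)=\int_{T_\alpha(F)\backslash T_\alpha(\A)}f.
\end{equation}

Let $\pi$ be a cuspidal representation and $\eta_\alpha$ the quadratic character of $F[\alpha]$. We use the following theorems.
\begin{itemize}
\item[(W1)] The space $\Hom_{T_\alpha(F_v)}(\pi_v,\C)$ has dimension at most one. It is non-zero if $T_\alpha$ splits at $v$ or $\pi_v$ is a principal series. If it is non-zero for all $v$, then $\varepsilon(\frac12,\pi)\varepsilon(\frac12,\pi\otimes\eta_\alpha)=1$ (\cite{Wa1,Wa2,Tu,Sa}).
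\item[(W2)] $\Per_\alpha$ is non-zero on $\pi$ if and only if all these spaces are non-zero and $L(\frac12,\pi)L(\frac12,\pi\otimes\eta_\alpha)\ne0$ (\cite{Wa2}; for split $T_\alpha$ this is Hecke's integral).
\item[(W3)] The lifting is non-zero on $\pi$ if and only if $L(\frac12,\pi)\neq0$ (\cite{Wa1,Wa3}).
\item[(W4)] Let $S$ be a finite set of places and $\eta$ a quadratic character with $\varepsilon(\frac12,\pi\otimes\eta)=1$. Then $L(\frac12,\pi\otimes\eta')\neq0$ for infinitely many quadratic characters $\eta'$ which agree with $\eta$ at $S$ (\cite[Theorem B]{FH}).
\end{itemize}

\subsection{Cohomological interpretation}\label{sec-coh}
Fix $\alpha_0\in V(F_\infty)$ with $Q(\alpha_0)=1$, and let $T_0\subset G(F_\infty)$ be its stabilizer. Choose a maximal compact subgroup $K_\infty$ of $G(F_\infty)$ whose Cartan involution preserves $T_0$. Let $\cH=G(F_\infty)/K_\infty$, with tangent space $\mathfrak s$ at the origin. The $T_0$-orbit $\cH_0$ of the origin is a product of $t$ geodesics, where
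\[t=\text{the number of archimedean places at which $B$ splits.}\]
Fix a non-zero $X_0\in\bigwedge^t\mathfrak s$ tangent to $\cH_0$. It gives $\cH_0$ a $T_0$-invariant orientation and measure, and hence gives $T_0$ a Haar measure.

Let $K\subset G(\A_f)$ be compact open and neat, so that all the groups $G(F)\cap gKg^{-1}$ are torsion free. Put $Y_K=G(F)\backslash(\cH\times G(\A_f)/K)$. If $Q(\alpha)=\xi\gg0$, write $\alpha=\xi^{1/2}g_\alpha\cdot\alpha_0$ with $g_\alpha\in G(F_\infty)$, and put $\cH_\alpha=g_\alpha\cH_0$. For $g\in G(\A_f)$, the oriented $t$-manifold
\[C_{\alpha,g}=\big(T_\alpha(F)\cap gKg^{-1}\big)\backslash\cH_\alpha\]
maps properly to $Y_K$ by $\tau\mapsto(\tau,g)$. It is compact unless $T_\alpha$ is split. Put
\[R_\xi(K)=G(F)\backslash\big(\{\alpha\in V:Q(\alpha)=\xi\}\times G(\A_f)/K\big).\]
By the finiteness of class numbers, only finitely many $(\alpha,g)\in R_\xi(K)$ have $g^{-1}\cdot\alpha$ in a given $K$-stable compact set.

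Let $\Pol_n=\bigotimes_\sigma\mathrm{Sym}^{2n_\sigma}\otimes\det^{-n_\sigma}$, realized on polynomials of degree at most $2n_\sigma$ in each $\sigma(z)$. By \eqref{action}, the map $\alpha\mapsto P_\alpha^n\in\Pol_n$ is $G$-equivariant. We recall the Eichler--Shimura--Harder isomorphism (see \cite{Har,Mo}). All cuspidal $\pi$ which contribute to $H_c^*(Y_K,\Pol_n^\vee)$ have the same component $\pi_\infty$, and $\Hom_{K_\infty}(\bigwedge^t\mathfrak s\otimes\Pol_n,\pi_\infty)$ is a line. Each such $\pi$ contributes $\binom{r_2}{i}$ copies of $\pi_f^K$ in degree $t+i$, and nothing in degrees below $t$. No signs appear, because $K_\infty$ is the full maximal compact subgroup. Cuspidal classes are represented by rapidly decreasing forms, which compute their integrals over the $C_{\alpha,g}$.

Fix a generator of this line, and let $f_\infty\in\pi_\infty$ be its value on $X_0\otimes P_{\alpha_0}^n$. To the class $\bc$ of degree $t$ corresponding to $w\in\pi_f^K$ we attach the cusp form $f_\bc=f_\infty\otimes w$, and we extend this by linearity. Let $\ell_\infty$ span $\Hom_{T_0}(\pi_\infty,\C)$.

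\begin{lem}\label{arch}
We have $\ell_\infty(f_\infty)\ne0$; normalize it to be $1$. There is a Schwartz function $\varphi_\infty$, depending only on $n$, such that
\[W(\tilde g)=\int_{T_0\backslash G(F_\infty)}\big(\omega(\tilde g)\varphi_\infty\big)(g^{-1}\cdot\alpha_0)\,\ell_\infty(gf_\infty)\,dg\]
is non-zero, and its factor at each real place $v$ has weight $n_v+\frac32$ and satisfies
\[W_v\big(\bn(u)\bm(\sqrt y)\big)=y^{n_v/2+3/4}e^{2\pi i(u+iy)}.\]
\end{lem}

\begin{proof}
We work at one place $v$, write $n=n_v$, and regard $\ell_v(gf_v)$ as a function $H$ of $g^{-1}\cdot\alpha_0$ on the quadric $Q=1$.

If $B$ is ramified at $v$, then $f_v$ spans the $T_0$-invariants of $\pi_v$, so $\ell_v(f_v)\neq0$. The function $H$ is a harmonic polynomial of degree $n$. A multiple of $\bar He^{-2\pi Q}$ has the required properties.

Let $v$ be real and split. Choose coordinates with $Q=x_1^2+x_2^2-x_3^2$ and $\alpha_0=(1,0,0)$, in which the identity component of $K_v$ rotates $(x_1,x_2)$. The generator projects to the weights $\pm(2n+2)$, where $X_0\otimes P_{\alpha_0}^n$ has non-zero components. Thus $f_v=f^++\alpha_0f^+$ for a lowest weight vector $f^+$; here $\alpha_0$ is viewed as a reflection in $T_0\cap K_v$. On $\mathrm{PSL}_2(\R)$, the function $\ell_v(gf^+)$ comes from a holomorphic form of weight $2n+2$ invariant under dilations, that is, from a multiple of $\tau^{-n-1}$. Therefore
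\[H=c\big((x_1+ix_2)^{-n-1}+(x_1-ix_2)^{-n-1}\big),\]
and $c\ne0$ because $\ell_v\neq0$. So $\ell_v(f_v)=2c\neq0$. Take Shintani's function $\varphi_v=(x_1+ix_2)^{n+1}e^{-2\pi(x_1^2+x_2^2+x_3^2)}$, which has weight $n+\frac32$. The second term of $H$ contributes nothing after integration over rotations. Up to a non-zero constant, $W_v(\bm(\sqrt y))$ is then
\[y^{3/4+(n+1)/2}\int_\R e^{-2\pi y(1+2x_3^2)}dx_3=\tfrac12y^{n/2+3/4}e^{-2\pi y}.\]

If $v$ is complex, the generator is the multiplication map from $\mathrm{Sym}^2\otimes\mathrm{Sym}^{2n}\otimes\mathrm{Sym}^{2n}$ to the minimal $K_v$-type $\mathrm{Sym}^{4n+2}$. So $f_v$ is a non-zero vector of weight zero in that type. Its Kirillov function is a multiple of $|a|^{2n+2}K_0(4\pi|a|)$, where $|a|$ is the usual modulus (see \cite{Hi1}). The form $\ell_v$ integrates this positive function over $\C^\times$, so $\ell_v(f_v)\ne0$. Now $H$ defines a non-zero tempered distribution on $V(F_v)$. Hence some polynomial multiple $\varphi_v$ of the Gaussian has $W_v(1)\ne0$.
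\end{proof}

For a cuspidal class $\bc\in H^t_c(Y_K,\Pol_n^\vee)$ and a $K$-invariant Schwartz function $\varphi_f$ on $V(\A_f)$, put
\begin{equation}\label{a-xi}
a_\xi=\operatorname{vol}(K)\sum_{(\alpha,g)\in R_\xi(K)}\varphi_f(g^{-1}\cdot\alpha)\int_{C_{\alpha,g}}\bc(P_\alpha^n),\qquad \bh(\bc,\varphi_f)=\sum_{\xi\gg0}a_\xi q^\xi.
\end{equation}
This formal series does not change when $K$ is shrunk.

\begin{prop}\label{fourier}
For $\tilde g\in\Mp_2(F_\infty)$ we have
\[\SSW(f_\bc,\varphi_\infty\otimes\varphi_f)(\tilde g)=\sum_{\xi\gg0}a_\xi\,(\xi^{1/2})^{-n}|\Nm\xi|^{-3/4}\,W\big(\bm(\xi^{1/2})\tilde g\big).\]
In particular, if $F$ is totally real and $q^\xi=e^{2\pi i\operatorname{Tr}(\xi\tau)}$, then $\bh(\bc,\varphi_f)$ is a holomorphic Hilbert cusp form of weight $n+\frac32$.
\end{prop}

\begin{proof}
We may assume $f_\bc=f_\infty\otimes w\in\pi$. If $Q(\alpha)$ is negative at a real place $v$, then $B_v$ is split and $T_\alpha(F_v)$ is a circle. The discrete series $\pi_v$ has no vector fixed by it, so $\Per_\alpha=0$.

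Let $Q(\alpha)=\xi\gg0$. By (W1), $\Per_\alpha(g_\alpha f'\otimes w')=\ell_\infty(f')\ell_\alpha(w')$ for a linear form $\ell_\alpha$ on $\pi_f$. We have $R_\xi(K)=T_\alpha(F)\backslash G(\A_f)/K$ and $P_\alpha^n=(\xi^{1/2})^ng_\alpha P_{\alpha_0}^n$. Thus the differential form $\bc(P_\alpha^n)$ on $C_{\alpha,g}$ has density $(\xi^{1/2})^nf_\bc(sg_\alpha g)$, where $s\in T_\alpha(F_\infty)$. Summing over $g$ gives
\begin{equation}\label{toric}
a_\xi=(\xi^{1/2})^n\int_{T_\alpha(\A_f)\backslash G(\A_f)}\varphi_f(g^{-1}\cdot\alpha)\,\ell_\alpha(gw)\,dg.
\end{equation}
This integral is the finite part of \eqref{unfold}. The archimedean part of \eqref{unfold} is $|\Nm\xi|^{-3/4}W(\bm(\xi^{1/2})\tilde g)$, by the formula for $\omega(\bm(a))$.
\end{proof}

We call $\bh(\bc,\varphi_f)$ the Fourier expansion of the lift of $\bc$. It determines the lift, by strong approximation.

\subsection{The Schwartz function at $p$ and non-vanishing}\label{sec-p}
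Let $I\subset G(F_p)$ be the Iwahori subgroup defined by $g_3\in\fr$. For $m\ge1$ let $I_m\subset I$ be the subgroup defined by $g_2\in p^m\cO_p$. Put $\bs=\smallmat100p$ and
\[\cF=\big\{\smallmat{-b}a{-c}b:\ a\in\cO_p^\times,\ b,c\in\fr\big\}.\]
For $\alpha\in\cF$ we have $P_\alpha(\cO_p)\subset\cO_p^\times$ and $Q(\alpha)\in\cO_p$.

\begin{lem}\label{orbits}
\begin{enumerate}
\item The group $I$ preserves $\cF$ and is transitive on each fibre of $Q|_\cF$.
\item Let $\alpha\in V\otimes\Q_p$ satisfy $Q(\alpha)\in p^2\cO_p$. The number of cosets $gI\subset I\bs I$ with $\alpha\in p\,g\cdot\cF$ is $1$ if $\alpha\in\cF$, and $0$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
Stability is checked on triangular matrices using \eqref{action}. The matrix $\smallmat10\gamma1$ fixes $a$ and replaces $b$ by $b+a\gamma$. We can thus make $b=0$, and then make $a=1$ by a diagonal matrix. This proves (1).

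The cosets in (2) are represented by $\smallmat10\gamma1\bs$ with $\gamma\in\fr/p\fr$. The set $p\,\bs\cdot\cF$ is the subset of $\cF$ where $b\in p\fr$ and $c\in p^2\fr$. So the number is $0$ for $\alpha\notin\cF$. For $\alpha\in\cF$, exactly one $\gamma$ achieves the condition on $b$. The condition on $c$ then follows from $b^2-ac\in p^2\fr$.
\end{proof}

From now on fix a compact open $K^p\subset G(\A^p)$ such that $K=K^pI$ is neat, and take $\operatorname{vol}(K)=1$. Neatness is no restriction, since classes can be pulled back to a smaller level. Let $\cS$ be the space of $K^p$-invariant Schwartz functions on $V(\A^p)$. Let $\chi$ be a character of $(\cO_p/p^m)^\times$, and put
\[\varphi_\chi(\alpha)=\chi(P_\alpha(0))\quad(\alpha\in\cF),\qquad\varphi_\chi(\alpha)=0\quad(\alpha\notin\cF).\]
A vector or cohomology class has \emph{type $\chi$} if $K^p$ fixes it and $I_m$ acts on it by $\chi(g_1/g_4)$. On such vectors we have the operator
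\[U_p^{\rm cl}=\sum_{\beta\in p^m\cO_p/p^{m+1}\cO_p}\bn(\beta)\bs^{-1}.\]
A vector has \emph{finite slope} if it lies in the sum of the generalized eigenspaces with non-zero eigenvalue.

\begin{prop}\label{nonvanishing}
Let $\bc\neq0$ be a $\pi$-isotypic cuspidal class of degree $t$, of type $\chi$ and finite slope. Then $\bh(\bc,\varphi_\chi\otimes\varphi)\ne0$ for some $\varphi\in\cS$ if and only if $L(\frac12,\pi)\neq0$ and no $\pi_\fp$ with $\fp\mid p$ is the untwisted Steinberg representation $\mathrm{St}$.
\end{prop}

\begin{proof}
By (W1), the form $\ell_\alpha$ in \eqref{toric} factors as $\ell_\alpha^p\otimes\bigotimes_{\fp|p}\ell_\fp$. We first compute the factor $J_\fp$ of the integral \eqref{toric} at a prime $\fp\mid p$ where $T_\alpha$ splits.

After conjugation $P_\alpha=2uz$, and $J_\fp=0$ unless $u\in\fp$. Assume $u\in\fp$. Realize $\pi_\fp$ in its Kirillov model for a character $\psi_0$ of conductor $\cO_\fp$. Up to a scalar $\ell_\fp(w)=\int w(a)\,d^\times a$, which converges absolutely as $\pi_\fp$ is unitary. By Lemma \ref{orbits}(1), the integrand of $J_\fp$ is supported on $T_\alpha\bn(-1/2u)I$. Hence, for $w$ of type $\chi$ and up to a positive constant,
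\[J_\fp(w)=\sum_{\beta\in\cO_\fp/p^m}\chi(1-2u\beta)\int w(a)\,\psi_0\Big(-\frac{a(1-2u\beta)}{2u}\Big)d^\times a.\]
All terms are equal, because $w(ab)=\chi(b)w(a)$ for units $b$.

Near $0$, the function $w$ agrees with a function $w^\flat$ whose multiplicative translates span a finite-dimensional space. The operator $U_p^{\rm cl}$ sends $w(a)$ to a constant times $1_{p^{-m}\cO_\fp}(a)w(pa)$. It follows that $w=1_{p^{-m}\cO_\fp}w^\flat$ if $w$ has finite slope. Replace $a$ by $-2ua$ in the integral. The $a\notin p^{-m}\cO_\fp$ contribute nothing, as $w^\flat$ is invariant under $1+p^m\cO_\fp$. So, up to a positive constant,
\begin{equation}\label{local}
J_\fp(w)=\int_{p^{-m}\cO_\fp}w^\flat(-2ua)\,\psi_0(a)\,d^\times a.
\end{equation}

The right side is the value at $-2u$ of a convolution of $w^\flat$. On the finite-dimensional space of these $w^\flat$, the convolution has eigenvalues $\mathcal G(\mu)=\int_{p^{-m}\cO_\fp}\mu\psi_0\,d^\times a$. Here $\mu$ runs through the exponents of the Kirillov model which restrict to $\chi$ on units. If $\mu$ is ramified, $\mathcal G(\mu)$ is a non-zero Gauss sum. If $\mu$ is unramified, with value $\lambda$ on a uniformizer, then
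\[\mathcal G(\mu)=\frac1{1-\lambda}-\frac1{\lambda(\Nm\fp-1)}=\frac{\lambda\Nm\fp-1}{\lambda(1-\lambda)(\Nm\fp-1)}.\]
So $\mathcal G(\mu)=0$ only for $\mu=|\cdot|$. The exponents are $\mu_1^{\pm1}|\cdot|^{1/2}$ for an irreducible principal series $\pi(\mu_1,\mu_1^{-1})$, and $\eta|\cdot|$ for $\mathrm{St}\otimes\eta$. Thus the convolution is zero if $\pi_\fp=\mathrm{St}$, and is invertible otherwise.

We can now prove necessity. If $L(\frac12,\pi)=0$, the lift vanishes by (W3). If $\pi_\fp=\mathrm{St}$, then $J_\fp$ kills the vectors of finite slope when $T_\alpha$ splits at $\fp$. A non-split torus is transitive on $\mathbb P^1(F_\fp)$, so it has no invariant form on $\mathrm{St}$. Hence all $a_\xi$ vanish.

Conversely, assume both conditions. By (W3) and \eqref{unfold}, some $\Per_{\alpha_1}$ is non-zero on $\pi$. Let $S$ consist of the archimedean places, the places above $p$, and those where $B$ or $\pi$ ramifies. Choose a quadratic character $\eta$ which is trivial above $p$ and agrees with $\eta_{\alpha_1}$ at the rest of $S$. Its quadratic algebra embeds in $B$, and all the local spaces in (W1) are non-zero for it. Since $\varepsilon(\frac12,\pi)=1$, we get $\varepsilon(\frac12,\pi\otimes\eta)=1$. By (W4) and (W2) there is $\alpha\in V$ such that $T_\alpha$ splits above $p$ and $\Per_\alpha\neq0$ on $\pi$. Necessarily $Q(\alpha)\gg0$.

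Let $w\in\pi_f$ correspond to $\bc$, and apply \eqref{local} at all $\fp\mid p$. We obtain a function of $u=(u_\fp)\in F_p^\times$ with values in the prime-to-$p$ part of $\pi_f$. It is non-zero because the convolutions are invertible. It is locally constant and its translates span a finite-dimensional space, so it is non-zero on an open subset of $\fr$. Replacing $\alpha$ by $b\alpha$, with $b\in F^\times$, replaces $u$ by $bu$ and does not change $T_\alpha$. By weak approximation we may assume that $w'=(\bigotimes J_\fp)(w)\neq0$. Then $g\mapsto\ell^p_\alpha(gw')$ is a non-zero $K^p$-invariant function on $T_\alpha(\A^p)\backslash G(\A^p)$, which is a closed subset of $V(\A^p)$. Choose $\varphi\in\cS$ whose restriction to this subset is the characteristic function of one $K^p$-orbit on which the function is non-zero. Then $a_{Q(\alpha)}\ne0$ by \eqref{toric}.
\end{proof}

\section{The $p$-adic Shimura-Shintani-Waldspurger correspondence}

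We work over a finite extension $L$ of $\Q_p$ containing the conjugates of $F$, enlarged when necessary. Functions in $\cS$ now take values in $L$, and $Y=Y_K$.

\subsection{The eigenvariety}\label{sec-eigen}
Let $\cW$ be the $d$-dimensional rigid space of characters of $\cO_p^\times$. Let $A$ be an affinoid algebra with a continuous character $\kappa:\cO_p^\times\to A^\times$. A matrix $g\in M_2(\cO_p)$ with $g_1\in\cO_p^\times$, $g_3\in\fr$ and $\det g\in p^j\cO_p^\times$ acts on locally analytic functions $f:\cO_p\to A$ by
\[(gf)(z)=\kappa\Big(\frac{p^j(g_1+g_3z)^2}{\det g}\Big)f\Big(\frac{g_2+g_4z}{g_1+g_3z}\Big).\]
The continuous $A$-dual $\D_A$ carries the right action $(\mu|g)(f)=\mu(gf)$. It defines a local system on $Y$, whose sections satisfy $\Phi(gk)=\Phi(g)|k_p$ for $k\in K$. Put
\[\W_A=H^t_c(Y,\D_A).\]
We write $\W_\kappa$ when $A$ is a field. If $I\bs I=\coprod Is_i$, then $(U_p\Phi)(g)=\sum_i\Phi(gs_i^{-1})|s_i$. Fix a commutative algebra $\T$ generated by $U_p$, the operators $T_\fl$ for almost all primes $\fl$, and possibly further Hecke operators away from $p$.

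We recall the finite slope theory from \cite{Ur} and \cite[\S\S3--4]{Han}; see also \cite{BH}. A \emph{slope datum} $(\cU,h)$ consists of a connected affinoid open $\cU\subset\cW$ and a number $h$ for which the cochain complex over $\cU$ has a slope $\le h$ decomposition. Every weight lies in such a $\cU$, for any given $h$. The slope $\leq h$ part of $R\Gamma_c(Y,\D_{\cO(\cU)})$ is a perfect complex with an action of $\T$. Its formation commutes with restriction to affinoid subdomains and to closed subspaces. Let $\W_{\cU,h}$ be its cohomology in degree $t$.

For $F$ totally real, the spectra of the images of $\T\otimes\cO(\cU)$ in $\operatorname{End}(\W_{\cU,h})$ glue to the eigenvariety $\cE$, and the $\W_{\cU,h}$ glue to a coherent sheaf on it. The space $\cE$ is finite over a Fredholm hypersurface in $\cW\times\mathbf A^1$. Hence it is quasi-Stein, and each irreducible component of dimension $d$ has Zariski open image in a component of $\cW$. In the single case $B=M_2(\Q)$, we discard the Eisenstein components of $\cE$, and let $\W_{\cU,h}$ denote the classes supported on the remaining ones.

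\subsection{The control theorem and families}\label{CT}
A weight is \emph{classical} if $\kappa(a)=a^n\chi(a)$, with $n\in\Z_{\geq0}^d$ and $\chi$ a character modulo some $p^m$. For $\mu\in\D_\kappa$ and $P\in\Pol_n$ put
\[\rho_\kappa(\mu)(P)=p^{md}\mu(1_{p^m\cO_p}P).\]
For $k\in I_m$ we have $\rho_\kappa(\mu|k)=\chi(k_1/k_4)\rho_\kappa(\mu)|k$. So $\Phi(g)\mapsto\rho_\kappa(\Phi(g))|g_p^{-1}$ defines a map, again written $\rho_\kappa$, from $H^*_c(Y,\D_\kappa)$ to the classes of type $\chi$ with coefficients in $\Pol_n^\vee$. It is $\T$-equivariant if $U_p$ acts on the target as $p^{\sum n_\sigma}U_p^{\rm cl}$.

A \emph{classical point} $x$ is a classical weight together with a system of eigenvalues of $\T$, of finite slope, on cuspidal classes of type $\chi$. It determines a representation $\pi_x$. It is \emph{non-critical} if $\rho_\kappa$ is an isomorphism on its generalized eigenspaces in all degrees. By the control theorem (\cite{Ur}, \cite[\S3.2]{Han}), this holds when the slope is less than $\min_\sigma(2n_\sigma+1)$. We call $x$ \emph{simple} if, in addition, its generalized eigenspace in degree $t$ is a line. The tame Hecke algebra surjects onto the endomorphisms of the $K^p$-invariants of the prime-to-$p$ part of $\pi_{x,f}$. So a non-critical point whose $U_p$-eigenvalue is simple on the vectors of type $\chi$ in $\pi_{x,p}$ is a simple point for a suitable $\T$. This applies to all ordinary points.

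The dimension count below is the usual one for eigenvarieties; compare Newton's appendix to \cite{Han}.

\begin{prop}\label{families}
Let $x_0$ be a simple point, of weight $\kappa_0$.
\begin{enumerate}
\item There are a closed subspace $\operatorname{Sp}A$ of a neighborhood of $\kappa_0$, of dimension at least $d-r_2$ at $\kappa_0$, and an eigenclass $\Phi\in\W_A$ such that $\rho_{\kappa_0}(\Phi_{\kappa_0})$ spans the eigenline of $x_0$.
\item If $F$ is totally real, then $x_0$ lies on a unique irreducible component of $\cE$, of dimension $d$. On its normalization $\cC$ there is a global eigenclass $\Phi$ such that $\rho_\kappa(\Phi_x)\ne0$ for every simple point $x\in\cC$, where $\kappa$ is the weight of $x$.
\end{enumerate}
\end{prop}

\begin{proof}
Over the henselian ring $\cO_{\cW,\kappa_0}$, the point $x_0$ cuts out a direct summand of the finite slope complex. A minimal free model of it starts in degree $t$ and has ranks $1,r_2,\dots$, by \S\ref{sec-coh}. Its first differential is given by $r_2$ elements of the maximal ideal. Modulo these, $H^t$ is free of rank one. A generator is an eigenclass, and it reduces to a generator at $\kappa_0$. Spreading out to a neighborhood gives (1).

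If $r_2=0$, the summand is free of rank one, in degree $t$. So $\cE\to\cW$ is \'etale at every simple point, which gives the first assertion of (2). Let $\operatorname{Sp}A$ be the part of $\cC$ over $(\cU,h)$. The modules
\[\{\Phi\in\W_{\cU,h}\otimes_{\cO(\cU)}A:\ \T\text{ acts on $\Phi$ through }\T\to A\}\]
are kernels of maps of finite modules, so they commute with flat base change. They glue to a coherent sheaf on $\cC$, and a global eigenclass means a global section of this sheaf. Since $\cC$ is quasi-Stein, global sections generate each stalk. By (1), specialization at a simple point followed by $\rho_\kappa$ is therefore a non-zero continuous linear map on the Fr\'echet space of global sections. There are countably many simple points. By Baire's theorem, some section lies outside all the kernels.
\end{proof}

\subsection{The $p$-adic lifting}\label{sec-lift}
For $\alpha\in\cF$, the function $f_\alpha=\kappa\circ P_\alpha$ is locally analytic on $\cO_p$. By \eqref{action},
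\begin{equation}\label{equiv}
gf_\alpha=f_{p^jg\cdot\alpha}
\end{equation}
for $g$ as in \S\ref{sec-eigen}. Let $(\alpha,g)\in R_\xi(K)$ with $g_p^{-1}\cdot\alpha\in\cF$. By \eqref{equiv}, evaluation on $f_{g_p^{-1}\cdot\alpha}$ maps the pull-back of $\D_A$ to $C_{\alpha,g}$ to the constant sheaf $A$.

\begin{dfn}\label{def-lift}
The \emph{$p$-adic Shimura-Shintani-Waldspurger lift} of $\Phi\in\W_A$ with respect to $\varphi\in\cS$ is the formal series $\Theta(\Phi,\varphi)=\sum_{\xi\gg0}\theta_\xi(\Phi,\varphi)q^\xi$, where
\[\theta_\xi(\Phi,\varphi)=\sum_{(\alpha,g)\in R_\xi(K)}(1_\cF\otimes\varphi)(g^{-1}\cdot\alpha)\int_{C_{\alpha,g}}\Phi\big(f_{g_p^{-1}\cdot\alpha}\big)\ \in A.\]
\end{dfn}

The sum is finite, and it is empty unless $\xi\in\cO_p$. The lifting is $A$-linear and commutes with base change in $A$. Put $\varphi^a(\alpha)=\varphi(a\alpha)$. For a positive integer $M$ prime to $p$, the substitution $\alpha\mapsto M\alpha$ gives
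\begin{equation}\label{scale}
\theta_{M^2\xi}(\Phi,\varphi^{1/M})=\kappa(M)\,\theta_\xi(\Phi,\varphi).
\end{equation}

\begin{prop}\label{interpolation}
If $\kappa(a)=a^n\chi(a)$ is classical, $\Phi\in\W_\kappa$ and $\rho_\kappa(\Phi)$ is cuspidal, then $\Theta(\Phi,\varphi)=\bh(\rho_\kappa(\Phi),\varphi_\chi\otimes\varphi)$.
\end{prop}

\begin{proof}
For $\alpha\in\cF$, the restriction of $f_\alpha$ to $p^m\cO_p$ is $\varphi_\chi(\alpha)P_\alpha^n$. Cutting $\cO_p$ into residue classes and using \eqref{equiv}, we find
\[f_\alpha=\sum_{k\in I/I_m}\varphi_\chi(k^{-1}\cdot\alpha)\;k\big(1_{p^m\cO_p}P^n_{k^{-1}\cdot\alpha}\big).\]
Insert this in Definition \ref{def-lift}. The sum over $k$ turns the integral over each cycle into the integral over its preimage at level $K^pI_m$. As $\operatorname{vol}(K^pI_m)=p^{-md}$, the result is \eqref{a-xi}.
\end{proof}

\begin{prop}\label{hecke}
Let $\Phi\in\W_A$ and let $\xi\gg0$ lie in $\cO_p$.
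\begin{enumerate}
\item $\theta_\xi(U_p\Phi,\varphi)=\theta_{p^2\xi}(\Phi,\varphi^{1/p})$.
\item Let $\fl\nmid2p$ be a prime at which $B$ splits, $K_\fl=\mathrm{PGL}_2(\cO_\fl)$, $\delta$ is a unit and $\xi$ is integral. Suppose that the factor of $\varphi$ at $\fl$ is the characteristic function of $V_\fl\cap M_2(\cO_\fl)$. If $\varpi$ is a uniformizer at $\fl$, then
\[\theta_\xi(T_\fl\Phi,\varphi)=\theta_\xi(\Phi,\varphi^\varpi)+\Big(\frac{\delta\xi}\fl\Big)\theta_\xi(\Phi,\varphi)+\Nm\fl\cdot\theta_\xi(\Phi,\varphi^{1/\varpi}).\]
\end{enumerate}
\end{prop}

\begin{proof}
Hecke correspondences induce finite coverings of the disjoint union of the cycles, so we may use the projection formula. By \eqref{equiv}, the term of $U_p\Phi$ indexed by $s_i$ contributes at $(\alpha,g)$ the integrand of $\Phi$ at $(p\alpha,gs_i^{-1})$. Also $\cH_{p\alpha}=\cH_\alpha$ as oriented manifolds. A pair $(p\alpha,g')$ therefore occurs once for each coset $g''I\subset I\bs I$ such that $g_p'^{-1}\cdot p\alpha\in p\,g''\cdot\cF$. Lemma \ref{orbits}(2) gives (1).

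In the same way $\theta_\xi(T_\fl\Phi,\varphi)=\theta_\xi(\Phi,T_\fl\varphi)$. The factor of $T_\fl\varphi$ at $\fl$ counts the maximal orders adjacent to $M_2(\cO_\fl)$ which contain $\alpha$. Let $\alpha^2$ be integral, and write $\alpha=\varpi^j\alpha'$ with $\alpha'$ primitive in $M_2(\cO_\fl)$. The count is $\Nm\fl+1$ for $j\geq1$, is $1+\big(\frac{\alpha^2}\fl\big)$ for $j=0$, is $1$ for $j=-1$, and is $0$ for $j<-1$. This gives (2).
\end{proof}

The right sides are the adelic forms of Shimura's operators $U_{p^2}$ and $T_{\fl^2}$.

\subsection{Overconvergence}\label{sec-oc}
In this subsection $F$ is totally real. By \eqref{scale}, after rescaling $q$ we may and do assume that $Q$ is integral on the support of $\varphi$. All exponents then lie in $\cO$. Let $U$ be the operator $\sum a_\xi q^\xi\mapsto\sum a_{p\xi}q^\xi$ on such series.

Let $\mathfrak d$ be the different and let $N\geq4$ be prime to $p$. Let $\Gamma_1(N)\subset\SL_2(F)$ be defined by $g_1,g_4\in1+N\cO$, $g_2\in\mathfrak d^{-1}$, $g_3\in N\mathfrak d$. In the minimal compactification of its Hilbert modular variety, consider the locus where the Hasse invariant has valuation at most $\nu$. For small $\nu>0$ it is affinoid; let $X(\nu)$ be its connected component containing the ordinary locus $X(0)$. The ring $M_0^\dagger=\bigcup_\nu\cO(X(\nu))$ is a dagger affinoid algebra, hence noetherian \cite{GK}. The overconvergent forms of parallel weight two make up a finite module $M_2^\dagger$ over it.

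Let $\chi_0$ be the restriction to $\cO_p^\times$ of the discriminant character of the quaternary space $V\oplus\langle1\rangle$, and put $\kappa'=\kappa\chi_0\Nm^2$. For an affinoid open $\cU\subset\cW$, let $S(\cU,\nu)$ be the Banach $\cO(\cU)$-module of $\nu$-overconvergent cusp forms of level $N$ and weight $\kappa'$, with $\kappa$ varying in $\cU$. We use the following results of \cite[\S3]{AIP} (see also \cite{AIP2}), valid for $\nu$ small in terms of $\cU$.
\begin{itemize}
\item[(O1)] $S(\cU,\nu)$ is a direct summand of an orthonormalizable module, and $\cO(X(\nu))$ acts continuously on it. Its fibre at $\kappa$ is the space $S(\kappa,\nu)$ of forms of weight $\kappa'$.
\item[(O2)] The $q$-expansion is injective on $S(\kappa,\nu)$, and $U$ is induced by a compact operator on $S(\cU,\nu)$.
\item[(O3)] If $\kappa\in\cU$ and $\kappa'(a)=a^k\chi'(a)$, classical cusp forms of weight $k$, level $\Gamma_1(N)\cap\Gamma_0(p^s)$ and character $\chi'$ lie in $S(\kappa,\nu)$, for $\nu$ small in terms of $\cU$ and $s$.
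\end{itemize}
Following Ramsey \cite{Ra1}, we pass to integral weight by means of unary theta series. By a \emph{theta series} we mean a non-zero series $\vartheta=\sum_{b\in\cO}\lambda(b)q^{b^2}$, where $\lambda:\cO\to\Z$ is periodic with period prime to $p$.

\begin{dfn}
A series $\Theta$ over $\cU$, or at a single weight, is an \emph{overconvergent cusp form of weight $\kappa+\frac32$} if, for every theta series $\vartheta$, the product $\vartheta\Theta$ lies in $S(\cU,\nu)$, respectively $S(\kappa,\nu)$, for some $N$ and $\nu>0$. Over a finite $\cO(\cU)$-algebra we allow linear combinations of such series.
\end{dfn}

Let $\bc$ be cuspidal of type $\chi$, with coefficients in $\Pol_n^\vee$. The product $\vartheta(p^{2j}\tau)\,\bh(\bc,\varphi_\chi\otimes\varphi)$ transforms by the Weil representation of $V\oplus\langle1\rangle$. The quadratic form is integral on the support of its Schwartz function, and $\bm(a)$ acts on that function by $\chi\chi_0(a)$ for $a\in\cO_p^\times$. Hence:
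\begin{itemize}
\item[(O4)] This product is a cusp form of weight $n+2$, level $\Gamma_1(N)\cap\Gamma_0(p^s)$ and character $\chi\chi_0$. Here $N$ depends only on $\varphi$ and $\vartheta$, and $s$ depends only on $\chi$ and $j$.
\end{itemize}

\begin{lem}\label{linear}
Let $A$ be an affinoid algebra, $M$ a direct summand of an orthonormalizable Banach $A$-module, and $\mathcal K$ a compact operator on $M$. Let $\iota:M\to A^J$ be given by a family of continuous linear forms, and assume that it is injective on every fibre of $M$. Then there is a set $\Lambda$ of linear forms on $A^J$, each involving finitely many coordinates, such that:
\begin{enumerate}
\item if $f$ lies in a fibre of $M$ and $\mathcal Kf=f$, then $\Lambda$ kills $\iota(f)$;
\item for any $A$-algebra $A'$, an element of $A'^J$ killed by $\Lambda$ lies in $\iota(M\otimes_AA')$.
\end{enumerate}
\end{lem}

\begin{proof}
Add a complement to $M$, on which $\mathcal K=0$, and append its coordinates to $\iota$. This reduces us to the case where $M$ is orthonormalizable; at the end we set the new coordinates equal to zero. Choose a projector $\Pi$ onto finitely many basis vectors such that $\|(1-\Pi)\mathcal K\|<1$. Then $u=1-(1-\Pi)\mathcal K$ is invertible, and $E=u^{-1}\Pi M$ is a finite free direct summand of $M$. If $\mathcal Kf=f$ in a fibre, then $uf=\Pi f$, so $f$ lies in the fibre of $E$. The coordinates of $\iota$ generate the dual of $E$, since they do so modulo every maximal ideal. So there is a map $\pi_E:A^J\to E$, involving finitely many coordinates, such that $\pi_E\iota$ is the identity on $E$. Take for $\Lambda$ the coordinates of $1-\iota\pi_E$.
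\end{proof}

\begin{prop}\label{oc-finite}
For every slope datum $(\cU,h)$ and every $\Phi\in\W_{\cU,h}$, the series $\Theta(\Phi,\varphi)$ is an overconvergent cusp form of weight $\kappa+\frac32$.
\end{prop}

\begin{proof}
Note that $\cU$ need not contain any classical weight. Fix a theta series $\vartheta$ and an integer $e\geq1$ with $\varphi^{p^e}=\varphi$. Proposition \ref{hecke} gives $\Theta(U_p^e\Phi,\varphi)=U^{2e}\Theta(\Phi,\varphi)$.

\emph{Step 1: a compact operator.} Put $\vartheta_j(\tau)=\vartheta(p^{2ej}\tau)$. The forms $\vartheta^3\vartheta_j$ are classical of weight two, of fixed tame level, and have trivial character at $p$. So they lie in the noetherian module $M_2^\dagger$. Cancelling $\vartheta^3$ from a relation between them, we obtain an identity of $q$-expansions
\[\vartheta_r=\sum_{j<r}b_j\vartheta_j,\qquad b_j\in M_0^\dagger,\]
for some $r\geq1$. For small $\nu$, the formula
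\[\mathbf U(f_0,\dots,f_{r-1})=\Big(U^{2e}f_1,\dots,U^{2e}f_{r-1},U^{2e}\sum_{j<r}b_jf_j\Big)\]
defines a compact operator on $S(\cU,\nu)^r$. It also makes sense on formal series. Put $\mathbf G(\Phi)=(\vartheta_j\Theta(\Phi,\varphi))_{0\le j<r}$. Since $U^{2e}(\vartheta_{j+1}f)=\vartheta_jU^{2e}f$ for any series $f$, we have
\[\mathbf U\,\mathbf G(\Phi)=\mathbf G(U_p^e\Phi).\]

\emph{Step 2: overconvergence is a linear condition.} The operator $U_p$ is invertible on the finite module $\W_{\cU,h}$. Applying the Cayley--Hamilton theorem to $U_p^{-e}$, we find $R\in X\cO(\cU)[X]$ with $R(U_p^e)=1$ on $\W_{\cU,h}$. Thus $R(\mathbf U)$ fixes each $\mathbf G(\Phi)$. Let $\Lambda$ be given by Lemma \ref{linear} for $M=S(\cU,\nu)^r$, $\mathcal K=R(\mathbf U)$ and the $q$-expansion map. The following are equivalent:
\begin{itemize}
\item[(a)] $\mathbf G(\Phi)\in S(\cU,\nu)^r$;
\item[(b)] $\mathbf G(\Phi)(\kappa)\in S(\kappa,\nu)^r$ for a Zariski dense set of $\kappa\in\cU$;
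\item[(c)] $\Lambda$ kills $\mathbf G(\Phi)$.
\end{itemize}
Indeed, (a) implies (b), and (c) implies (a) by Lemma \ref{linear}(2). Under (b), the forms $\mathbf G(\Phi)(\kappa)$ are fixed by $\mathcal K$, by (O2). Lemma \ref{linear}(1) and density then give (c). The same equivalences hold over any affinoid subdomain of $\cU$, with the same $\Lambda$.

Let $\mathcal N_\nu\subset\W_{\cU,h}$ consist of those $\Phi$ such that $T\Phi$ satisfies (a) for all $T\in\T$. It is stable under $\T$. By (c), it is the common kernel of a set of linear forms $\W_{\cU,h}\to\cO(\cU)$, and finitely many of these generate the rest. So $\W_{\cU,h}/\mathcal N_\nu$ is torsion free, and $\mathcal N_\nu$ commutes with restriction to affinoid subdomains. As $\nu$ tends to $0$, the modules $\mathcal N_\nu$ increase, so they stabilize at some $\mathcal N$. Being $\T$-stable, $\mathcal N$ is also compatible with changing $h$. Hence the quotients $\W_{\cU,h}/\mathcal N$ glue to a coherent sheaf $\mathcal Q$ on $\cE$ which is torsion free over $\cW$. The support of $\mathcal Q$ is therefore a union of irreducible components of dimension $d$.

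\emph{Step 3: $\mathcal Q=0$.} Otherwise, by \S\ref{sec-eigen}, its support contains a point over a classical weight $a^{n_0}\chi(a)$. Take a slope datum $(\cU,h)$ around that point. Consider the classical weights $a^n\chi(a)$ in $\cU$ with the same $\chi$, with $n\ne0$, and with $n$ non-parallel if $d>1$. They are Zariski dense in $\cU$. At such weights, one-dimensional representations do not contribute to cohomology, and for $d>1$ the boundary cohomology vanishes \cite{Har}. So all classes are cuspidal, unless $B=M_2(\Q)$. In that case Eisenstein points of slope at most $h$ and large weight are ordinary, and the components we have kept meet the Eisenstein families in finitely many points over $\cU$. So, after omitting finitely many weights, $\rho_\kappa(\Phi_\kappa)$ is again cuspidal for all $\Phi\in\W_{\cU,h}$.

Now Proposition \ref{interpolation}, (O4) and (O3) show that every $\Phi\in\W_{\cU,h}$ satisfies (b), for one small $\nu$. Thus $\mathcal Q$ vanishes over $(\cU,h)$, a contradiction. So (a) holds for all slope data and all $\Phi$. The first entry of $\mathbf G(\Phi)$ is $\vartheta\Theta(\Phi,\varphi)$.
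\end{proof}

In the setting of \cite{LN}, we can drop both the finite slope condition and the assumption that the class is given in a family. Interpolation from classical weights was used in a related way by Kiming and Rustom \cite{KR} for the Eisenstein family.

\begin{prop}\label{oc-all}
Let $F=\Q$ and let $B$ be an indefinite division algebra. For every weight $\kappa_1$ and every $\Phi\in\W_{\kappa_1}$, the series $\Theta(\Phi,\varphi)$ is an overconvergent cusp form of weight $\kappa_1+\frac32$.
\end{prop}

\begin{proof}
Here $Y$ is a compact surface, and all classical classes of degree one are cuspidal. If $\kappa_1^2=1$, then $\kappa_1$ is classical and Proposition \ref{interpolation} applies. So assume $\kappa_1^2\neq1$.

Put $\mathbf p=p$ for odd $p$ and $\mathbf p=4$ for $p=2$. On the component of $\cW$ containing $\kappa_1$, use the coordinate $w=\kappa'(1+\mathbf p)-1$. For a suitable $k_0\geq3$, this component contains the classical weights with
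\[\kappa'(a)=a^{k_j},\qquad k_j=k_0+j\cdot\#(\Z/\mathbf p)^\times\quad(j\geq0).\]
Their coordinates satisfy $|w_i-w_j|=|2\mathbf p(i-j)|$. Choose radii $r<R<1$ such that $\kappa_1$ and all the $w_j$ lie in the disc $|w|\le r$. Let $A$ be the affinoid algebra of the disc $|w|\leq R$.

We claim that $\Phi$ lifts to $\W_A$. The obstruction is an element of $H^2(Y,\D_A)$ killed by $w-w(\kappa_1)$. By Poincar\'e duality, this module is a quotient of a finite sum of coinvariants $(\D_A)_\Gamma$, for arithmetic groups $\Gamma$ of norm one elements. By strong approximation, we may take each $\Gamma$ to be dense in the Iwahori subgroup $I^1$ of $\SL_2(\Z_p)$. The action on $\D_A$ extends to $\Z_p[\![I^1]\!]$, whose augmentation ideal is generated by the $\gamma-1$ for $\gamma$ in a finite generating set of $\Gamma$. So $(\D_A)_\Gamma=(\D_A)_{I^1}$. By the Amice transform, total mass identifies the coinvariants of $\bn(1)$ with $A$, and $\bm(a)$ acts on them by $\kappa(a)^2$. Hence $H^2(Y,\D_A)$ is killed by every $\kappa(a)^2-1$. One of these does not vanish at $\kappa_1$, which proves the claim.

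Let $\tilde\Phi\in\W_A$ be a lift. The coefficients of $\Theta(\tilde\Phi,\varphi)$ are bounded in $A$. Indeed, the $f_\alpha$ form a bounded set of functions with a fixed radius of analyticity. A cocycle for $\tilde\Phi$ on a finite triangulation of $Y$ takes values in a bounded $I$-stable lattice of the corresponding Banach dual, and the cycles are integral.

Let $E_w\in1+q\Z_p[\![w]\!][\![q]\!]$ be the Eisenstein family. Write $X_1(\nu)$ for the cover of $X(\nu)$ of level $\Gamma_1(\mathbf p)$. A series is overconvergent of weight $\kappa'$ exactly when its quotient by $E_w$ is a function on some $X_1(\nu)$, with the appropriate character of $(\Z/\mathbf p)^\times$. Moreover the $E_{w_j}$ are classical of weight $k_j$, and there is $\nu_0>0$ such that none of them has a zero on $X_1(\nu_0)$. For these facts see \cite[Ch.~2]{CM} and \cite{Pi}. Fix $\vartheta$, and put
\[f(w)=\vartheta\,\Theta(\tilde\Phi,\varphi)/E_w\in A[\![q]\!].\]
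Its coefficients are bounded. By (O4), $f(w_j)$ is a rational function of degree $O(j+1)$ on a fixed modular curve. After shrinking $\nu_0$, each $f(w_j)$ is analytic on $X_1(\nu_0)$ and vanishes at its cusps.

Let $\|\cdot\|_\nu$ be the supremum norm on $X_1(\nu)$, so that $\|\cdot\|_0$ is the norm of the $q$-expansion. The complement of $X_1(0)$ in $X_1(\nu_0)$ is a union of annuli. Hence $\log\|\cdot\|_\nu$ is convex in $\nu$. Along an annulus, the slopes of the logarithm of the norm of a rational function are bounded by its degree. It follows that $\|f(w_j)\|_{\nu_0}\le C^{j+1}$ for a constant $C$. Consider the divided differences
\[D_i=\sum_{j\le i}f(w_j)\prod_{l\le i,\ l\ne j}(w_j-w_l)^{-1}.\]
The products have absolute value $|(2\mathbf p)^ij!(i-j)!|^{-1}$. So $\|D_i\|_{\nu_0}\le C^{i+1}$, after enlarging $C$. On the other hand $\|D_i\|_0\le CR^{-i}$, because the coefficients of $f$ are bounded on $|w|\le R$. By convexity,
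\[\|D_i\|_\nu\le C\big(R^{-1+\nu/\nu_0}C^{\nu/\nu_0}\big)^i.\]
Since $r<R$, we have $r^i\|D_i\|_\nu\to0$ for small $\nu>0$. Thus the Newton series $\sum_iD_i\prod_{j<i}(w-w_j)$ converges on $X_1(\nu)$ for $|w|\le r$. Its $q$-expansion is $f(w)$, and it vanishes at the cusps and has the right character. Take $w=w(\kappa_1)$.
\end{proof}

\subsection{The $p$-adic correspondence}
We now collect our results. Recall that $\W_A$ is the cohomology of degree $t$ with coefficients in distributions, that $\rho_\kappa$ is the specialization to classical cohomology, and that $\bh$ is the Fourier expansion of the classical lift.

\begin{thm}\label{main}
Let $F$ be a number field, $p$ a prime, and $B$ a quaternion algebra over $F$ split above $p$. In any tame level, and for every affinoid algebra $A$ over weight space, the lifting
\[\Phi\longmapsto\Theta(\Phi,\varphi)=\sum_{\xi\gg0}\theta_\xi(\Phi,\varphi)q^\xi\qquad(\Phi\in\W_A,\ \varphi\in\cS)\]
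has the following properties.
\begin{enumerate}
\item It is $A$-linear, commutes with base change, and is Hecke equivariant in the sense of Proposition \ref{hecke}.
\item If $x\in\operatorname{Sp}A$ has classical weight $\kappa(a)=a^n\chi(a)$ and $\bc=\rho_\kappa(\Phi_x)$ is cuspidal, then
\[\Theta(\Phi,\varphi)(x)=\bh(\bc,\varphi_\chi\otimes\varphi).\]
\item Suppose moreover that $\bc$ is non-zero, $\pi$-isotypic and of finite slope. Then $\Theta(\Phi,\varphi)(x)\ne0$ for some $\varphi$ if and only if $L(\frac12,\pi)\ne0$ and $\pi_\fp\not\simeq\mathrm{St}$ for all $\fp\mid p$.
\item Through every simple point passes an eigenclass $\Phi$, over a base of dimension at least $d-r_2$, for which $\bc\neq0$ at that point. If $F$ is totally real, $\Phi$ can be chosen on the whole normalized irreducible component $\cC$, with $\bc\ne0$ at all its simple points.
\item If $F$ is totally real, the lift of every class in $\W_{\cU,h}$, and of every global eigenclass on $\cC$, is an overconvergent cusp form of weight $\kappa+\frac32$. If $F=\Q$ and $B$ is an indefinite division algebra, the same holds for every class in $\W_\kappa$, for every weight $\kappa$ and with no condition on the slope.
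\end{enumerate}
\end{thm}

\begin{proof}
Parts (1) and (2) were proved in \S\ref{sec-lift}. Part (3) follows from (2) and Proposition \ref{nonvanishing}, and (4) is Proposition \ref{families}. A global eigenclass is locally a linear combination of classes in $\W_{\cU,h}$, so (5) follows from Propositions \ref{oc-finite} and \ref{oc-all}.
\end{proof}

\begin{cor}\label{transfer}
Let $F$ be totally real, and suppose that one simple point of $\cC$ satisfies the two conditions in Theorem \ref{main}(3). Then every point $x\in\cC$, classical or not, transfers to half-integral weight: there is a non-zero linear map from $\cS$ to overconvergent cusp forms of weight $\kappa_x+\frac32$ which satisfies the relations of Proposition \ref{hecke} with the eigenvalues of $x$.
\end{cor}

\begin{proof}
Let $\Phi$ be as in (4). Some coefficient $\theta_\xi(\Phi,\varphi)$ is non-zero, hence non-zero near $x$, as $\cC$ is irreducible. Normalizing a curve through $x$, we find a local homomorphism $\cO_{\cC,x}\to L[\![s]\!]$ which does not kill it. Divide all the $\Theta(\Phi,\varphi)$ by the largest power of $s$ which divides all their coefficients, and put $s=0$. The resulting series are not all zero, and they satisfy the Hecke relations. They also satisfy the linear conditions (c) in the proof of Proposition \ref{oc-finite}, because $L[\![s]\!]$ is a domain. By Lemma \ref{linear}(2) they are overconvergent.
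\end{proof}

\begin{rmk}
To deduce Theorem \ref{thm-intro}, take $\Phi$ as in Theorem \ref{main}(4). Put $\Theta=\Theta(\Phi,\varphi)$ and $h_x=\bh(\bc_x,\varphi_\chi\otimes\varphi)$, and define $\Omega_x$ by $\rho_\kappa(\Phi_x)=\Omega_x\bc_x$.
\end{rmk}

\begin{rmk}
If $F$ has a real place, the conditions in Theorem \ref{main}(3) can always be met after a quadratic twist unramified at $p$. Take $\eta$ unramified above $p$, and non-trivial at $\fp$ exactly when $\pi_\fp=\mathrm{St}$. With $S$ as in the proof of Proposition \ref{nonvanishing}, we have $\varepsilon(\frac12,\pi\otimes\eta)=\prod_{v\in S}\varepsilon(\frac12,\pi_v\otimes\eta_v)\eta_v(-1)$. Changing $\eta$ at one real place, and at no other place of $S$, changes this sign. So (W4) applies.
\end{rmk}

\begin{rmk}
The constructions of \S\ref{sec-lift} work equally well with measures in place of distributions and a finite extension of the Iwasawa algebra in place of $A$. For $F=\Q$ this is the setting of \cite{LN}, a form of nebentypus $\epsilon^2$ being replaced by its twist by $\epsilon^{-1}$. No power of $T_p$ appears in our interpolation formula, because of the choice of $\varphi_\chi$. By the control theorem of Longo and Vigni \cite{LV}, as used in \cite{LN}, the compact module of ordinary eigenclasses has non-zero specialization at any given arithmetic point. The kernels of these countably many specializations are closed subgroups of infinite index. Baire's theorem thus gives one integral eigenclass whose periods are non-zero at all arithmetic points of the Hida family. Note also that, by Theorem \ref{main}(3), the parity condition mentioned after the main theorem of \cite{LN} does not by itself make the lift non-zero.
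\end{rmk}

\begin{rmk}
Some questions remain. For $F\neq\Q$ totally real we have proved overconvergence only for finite slope families. If $F$ has a complex place, we make no claim of modularity at non-classical weights. Finally, Corollary \ref{transfer} removes the zeros of $\Theta$ at non-classical points without locating them.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AIP} F. Andreatta, A. Iovita, V. Pilloni, On overconvergent Hilbert modular cusp forms. \emph{Ast\'erisque} {\bf 382} (2016), 163--193.

\bibitem{AIP2} F. Andreatta, A. Iovita, V. Pilloni, The adic, cuspidal, Hilbert eigenvarieties. \emph{Res. Math. Sci.} {\bf 3} (2016).

\bibitem{BH} J. Bergdall, D. Hansen, On $p$-adic $L$-functions for Hilbert modular forms. \emph{Mem. Amer. Math. Soc.} {\bf 298} (2024).

\bibitem{CV} D. Casazza, C. de Vera-Piquero, $p$-adic families of $\mathfrak d$-th Shintani liftings. arXiv:1912.05655.

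\bibitem{CM} R. Coleman, B. Mazur, The eigencurve. \emph{Galois representations in arithmetic algebraic geometry}, London Math. Soc. Lecture Note Ser. {\bf 254} (1998), 1--113.

\bibitem{DT} H. Darmon, G. Tornar\'ia, Stark-Heegner points and the Shimura correspondence. \emph{Compos. Math.} {\bf 144} (2008), 1155--1175.

\bibitem{FH} S. Friedberg, J. Hoffstein, Nonvanishing theorems for automorphic $L$-functions on $\GL(2)$. \emph{Ann. of Math.} {\bf 142} (1995), 385--423.

\bibitem{GK} E. Grosse-Kl\"onne, Rigid analytic spaces with overconvergent structure sheaf. \emph{J. Reine Angew. Math.} {\bf 519} (2000), 73--95.

\bibitem{Han} D. Hansen, Universal eigenvarieties, trianguline Galois representations, and $p$-adic Langlands functoriality. With an appendix by J. Newton. \emph{J. Reine Angew. Math.} {\bf 730} (2017), 1--64.

\bibitem{Har} G. Harder, Eisenstein cohomology of arithmetic groups. The case $\GL_2$. \emph{Invent. Math.} {\bf 89} (1987), 37--118.

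\bibitem{Hi1} H. Hida, On the critical values of $L$-functions of $\GL(2)$ and $\GL(2)\times\GL(2)$. \emph{Duke Math. J.} {\bf 74} (1994), 431--529.

\bibitem{Hi2} H. Hida, On $\Lambda$-adic forms of half integral weight for $\SL(2)/\Q$. \emph{Number theory (Paris, 1992--1993)}, London Math. Soc. Lecture Note Ser. {\bf 215} (1995), 139--166.

\bibitem{KR} I. Kiming, N. Rustom, Eisenstein series, $p$-adic modular functions, and overconvergence, II. \emph{Res. Number Theory} {\bf 10} (2024).

\bibitem{LN} M. Longo, M.-H. Nicole, The $\Lambda$-adic Shimura-Shintani-Waldspurger correspondence. \emph{Doc. Math.} {\bf 18} (2013); arXiv:1210.6739.

\bibitem{LV} M. Longo, S. Vigni, A note on control theorems for quaternionic Hida families of modular forms. \emph{Int. J. Number Theory} {\bf 8} (2012).

\bibitem{Ma} K. Makiyama, A $p$-adic analytic family of the $D$-th Shintani lifting for a Coleman family and congruences between the central $L$-values. \emph{J. Number Theory} {\bf 181} (2017).

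\bibitem{Mo} S. Molina, Waldspurger formulas in higher cohomology. arXiv:2201.00524.

\bibitem{Pa} J. Park, $p$-adic family of half-integral weight modular forms via overconvergent Shintani lifting. \emph{Manuscripta Math.} {\bf 131} (2010), 355--384.

\bibitem{Pi} V. Pilloni, Overconvergent modular forms. \emph{Ann. Inst. Fourier} {\bf 63} (2013), 219--239.

\bibitem{Ra1} N. Ramsey, The half-integral weight eigencurve. \emph{Algebra Number Theory} {\bf 2} (2008), 755--808.

\bibitem{Ra2} N. Ramsey, The overconvergent Shimura lifting. \emph{Int. Math. Res. Not.} (2009), no. 2, 193--220.

\bibitem{Sa} H. Saito, On Tunnell's formula for characters of $\GL(2)$. \emph{Compos. Math.} {\bf 85} (1993), 99--108.

\bibitem{Sh} G. Shimura, The periods of certain automorphic forms of arithmetic type. \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} {\bf 28} (1981), 605--632.

\bibitem{Shin} T. Shintani, On construction of holomorphic cusp forms of half integral weight. \emph{Nagoya Math. J.} {\bf 58} (1975), 83--126.

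\bibitem{St} G. Stevens, $\Lambda$-adic modular forms of half-integral weight and a $\Lambda$-adic Shintani lifting. \emph{Contemp. Math.} {\bf 174} (1994), 129--151.

\bibitem{Tu} J. Tunnell, Local $\varepsilon$-factors and characters of $\GL(2)$. \emph{Amer. J. Math.} {\bf 105} (1983), 1277--1307.

\bibitem{Ur} E. Urban, Eigenvarieties for reductive groups. \emph{Ann. of Math.} {\bf 174} (2011), 1685--1784.

\bibitem{Wa1} J.-L. Waldspurger, Correspondance de Shimura. \emph{J. Math. Pures Appl.} {\bf 59} (1980), 1--132.

\bibitem{Wa2} J.-L. Waldspurger, Sur les valeurs de certaines fonctions $L$ automorphes en leur centre de sym\'etrie. \emph{Compos. Math.} {\bf 54} (1985), 173--242.

\bibitem{Wa3} J.-L. Waldspurger, Correspondances de Shimura et quaternions. \emph{Forum Math.} {\bf 3} (1991), 219--307.

\end{thebibliography}
\end{document}
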